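# Wilf equivalence of consecutive permutation patterns is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether two consecutive patterns are avoided by the same number of permutations of each length. Equality of their occurrence distributions and equality of their growth rates are also undecidable. We also disprove Nakamura's conjecture that the avoidance numbers of a consecutive pattern determine its occurrence distribution. Both results come from one construction, which makes the self-overlaps of a single permutation simulate a weighted register machine.

## 1. Introduction

A pattern $\sigma\in S_m$ *occurs* at position $i$ of a permutation $p$ if $p_i,\dots,p_{i+m-1}$ are in the same relative order as $\sigma$. Put
$$A_n^\sigma(u)=\sum_{p\in S_n}u^{\#\{\text{occurrences of }\sigma\text{ in }p\}},\qquad \rho_\sigma=\lim_{n\to\infty}\left(\frac{A_n^\sigma(0)}{n!}\right)^{1/n}.$$
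Patterns $\sigma,\tau$ are *c-Wilf equivalent* if $A_n^\sigma(0)=A_n^\tau(0)$ for all $n$. They are *strongly c-Wilf equivalent* if $A_n^\sigma(u)=A_n^\tau(u)$ as polynomials for all $n$.

Permutations constrained by a periodic sequence of comparisons between neighbours are well understood. Shapiro, Shapiro and Vainshtein [SSV] express their generating functions as ratios of determinants, and obtain their asymptotics from the leading eigenvalue of an integral operator. Consecutive patterns replace windows of two entries by windows of any length. The spectral picture persists: Ehrenborg, Kitaev and Perry [EKP] showed that for $m\ge3$ the growth rate $\rho_\sigma$ is the leading eigenvalue of an explicit integral operator. Two basic problems about the exact counts have remained open [E2, §3].

1. Classify patterns up to c-Wilf equivalence and up to strong c-Wilf equivalence.
2. *Nakamura's conjecture* [N, Conjecture 5.6]: c-Wilf equivalent patterns are strongly c-Wilf equivalent.

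### Previous results

The classification is known, and the conjecture holds, for $m\le6$ [EN1, N, EN2]. Khoroshkin and Shapiro [KS] and Nakamura [N] gave a sufficient condition for strong equivalence. Dwyer and Elizalde [DE] and Lee and Sah [LS] gave necessary conditions. For non-overlapping patterns the conjecture is true [MR, E1], and Lee and Sah completed the classification.

The closest undecidability result we know concerns classical (non-consecutive) patterns. Garrabrant and Pak [GP] proved that it is undecidable whether two finite *sets* of classical patterns have the same avoidance numbers *modulo 2*. They conjectured that Wilf equivalence of single classical patterns is decidable. Our results concern only consecutive patterns.

### New results

**Theorem 1.** There is an algorithm that takes a two-counter machine $\mathcal M$ and outputs two patterns $\sigma,\tau$ of the same length such that:

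- (a) if $\mathcal M$ does not halt, then $\sigma$ and $\tau$ are strongly c-Wilf equivalent;
- (b) if $\mathcal M$ halts, then $\rho_\sigma\ne\rho_\tau$.

Consequently c-Wilf equivalence, strong c-Wilf equivalence and equality of growth rates are all undecidable for pairs of single patterns.

So the first problem has no effective solution. In particular, no computable function of $m$ bounds the number of terms one must compare to establish an equivalence.

**Theorem 2.** Nakamura's conjecture is false. There are explicit c-Wilf equivalent patterns $\sigma,\tau\in S_{1335}$ with
$$A^\sigma_{17088}(u)-A^\tau_{17088}(u)=4u(u-1)^{15}.$$
More generally, let $Q\in\mathbb Z[u]$ be nonzero of degree $d$, and let $k\ge2$. There are patterns $\sigma^{(1)},\dots,\sigma^{(k)}$ of the same length such that, for $i\ne j$, the polynomial $A_n^{\sigma^{(i)}}-A_n^{\sigma^{(j)}}$ is divisible by $(u-1)^{12d+3}Q(u)$ for every $n$, and is a nonzero constant multiple of it for some $n$.

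Taking $Q=u^{r+1}$ shows that, for any fixed $r$, even the numbers of permutations with $0,1,\dots,r$ occurrences do not determine the distribution.

Theorem 2 also determines all possible sets
$$\{u\in\mathbb C: A_n^\sigma(u)=A_n^\tau(u)\text{ for all }n\}.$$
Such a set is the common zero set of integer polynomials vanishing at $1$. It is therefore either $\mathbb C$ or a finite Galois-stable set of algebraic numbers containing $1$. By Theorem 2, every such set occurs.

The main tool is Proposition 3. Beyond it we use the Goulden–Jackson cluster method, in the linear-extension form of Elizalde and Noy [EN2], and the classical raising and lowering operators of finite-difference calculus. The idea of encoding computation in pattern counts appears in [GP], with a different construction.

## 2. Clusters

An *overlap* of $\sigma\in S_m$ is an integer $\ell\in[1,m-1]$ such that the first $\ell$ and the last $\ell$ entries of $\sigma$ are in the same relative order.

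Let $v=\ell_1\cdots\ell_k$ be a word of overlaps, possibly empty. Place $k+1$ windows of length $m$ in a row so that the $i$th shares its last $\ell_i$ positions with the next. Let $\operatorname{cl}(v)$ be the number of permutations of length $m+\sum_i(m-\ell_i)$ in which $\sigma$ occurs in all these windows. Define
$$C_\sigma(t,z)=\sum_v\operatorname{cl}(v)\prod_i tz^{m-\ell_i},\qquad R_\sigma=\mathcal B(tz^mC_\sigma),$$
where $\mathcal B$ is the linear map $t^kz^n\mapsto t^kz^n/n!$.

The cluster method ([GJ]; see [EN2] or [DE, §2]) states that
$$F_\sigma(u,z):=\sum_{n\ge0}A_n^\sigma(u)\frac{z^n}{n!}=\frac1{1-z-R_\sigma(u-1,z)}.\tag{1}$$
For $\sigma,\tau\in S_m$ and $t=u-1$, it follows that
$$F_\sigma-F_\tau=F_\sigma F_\tau\cdot\mathcal B\big(tz^m(C_\sigma-C_\tau)\big).\tag{2}$$

## 3. Realizing a register system by one pattern

### 3.1 Register systems

A *register system* on the alphabet $[1,J]$ has columns $c=1,\dots,r$, where $r\ge1$. Each column carries:

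- nonnegative integers $b_c(\delta)$ for $0\le\delta\le J-1$;
- a set $D_c\subseteq[1,J]$;
- an interval $I_c\subseteq[1,J]$ and, if $I_c\neq\emptyset$, a *target* column $c^*$.

We require that $c\mapsto c^*$ be strictly increasing on its domain, and that $b_{c^*}(0)\ge3|I_c|$.

A *state* is an array $x=(x_c(\delta))$ of nonnegative integers, with the convention $x_c(\delta)=0$ for $\delta<0$. The initial state is $b$. Reading the letter $j$ in state $x$ has weight
$$\prod_c\prod_{i\in D_c}\big(1+x_c(j-i)\big).\tag{3}$$
It leads to the state $x'$ given by
$$x'_{c^*}(0)=b_{c^*}(0)+\sum_{i\in I_c}x_c(j-i),\tag{4}$$
with all other coordinates of $x'$ equal to those of $b$.

The weight $\operatorname{wt}(v)$ of a word is the product of the weights of its letters, read from the initial state. Placing two systems side by side gives a system whose weights are the products of theirs.

**Proposition 3.** Given a register system, let $q$ satisfy
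$$q\equiv2\pmod 3,\qquad q\ge3r+2,\qquad (J+1)q\ge\sum_c\Big(|D_c|+\sum_\delta b_c(\delta)\Big).$$
One can construct a pattern $\sigma$ of length $m=3(J+1)q$, beginning with two ascents, with the following properties.

1. Its overlaps are exactly $1,2,q,2q,\dots,(J+1)q$.
2. Identify the letter $j\in[1,J]$ with the overlap $(j+1)q$, and call the overlaps $1,2,q$ *breaks*. For words $v_i$ over $[1,J]$ and breaks $\beta_i$,
$$\operatorname{cl}(v_0\beta_1v_1\cdots\beta_kv_k)=\operatorname{wt}(v_0)\cdots\operatorname{wt}(v_k).$$

### 3.2 The construction

Put $s=(q+1)/3\ge r+1$ and $L=(J+1)q$. Add inert columns $r+1,\dots,s$ with $b_c=0$ and $D_c=I_c=\emptyset$.

A *frame* is a sequence of $L$ entries, divided into consecutive blocks $0,\dots,J$ of length $q$. Block $i$ consists of entries $g_{c,i},h_{c,i}$ for $1\le c\le s$, and $a_{c,i}$ for $2\le c\le s$.

In value, all of column $c$ lies below all of column $c+1$. Within column $c$,
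$$a_{c,J}<\dots<a_{c,0}<g_{c,0}<h_{c,0}<g_{c,1}<h_{c,1}<\dots<g_{c,J}<h_{c,J},\tag{5}$$
where the $a$'s are omitted for $c=1$.

In position, each block lists its two smallest entries in increasing order, then all remaining entries except the largest in decreasing order, and then the largest. Thus a block has up-down word $\mathsf{UUD}^{q-4}\mathsf U$, and there is a descent between consecutive blocks. Any two runs of equally many consecutive blocks are in the same relative order.

We name two kinds of gaps between consecutive values of a frame:

- *cell* $(c,i)$ is the open interval between $g_{c,i}$ and $h_{c,i}$;
- *bin* $c$ is the open interval between $a_{c,0}$ and $g_{c,0}$, and bin $1$ is everything below $g_{1,0}$.

The pattern is a concatenation $\sigma=PMS$, where $P$ and $S$ are frames and $M$ is a decreasing sequence of length $L$. We specify the order of its values in three steps.

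**Step 1.** For every $c$ and every $i\in D_c$, insert one *detector* entry in cell $(c,i)$ of $P$. Call the resulting chain $P'$.

**Step 2.** If $I_c=[i_0,i_1]\ne\emptyset$, let $K_c$ be the segment of $P'$ from $g_{c,i_0}$ to $h_{c,i_1}$, inclusive. Cut $P'$ into these segments and the complementary segments, and merge it with $S$ as follows:

- the lowest complementary segment goes into bin $1$ of $S$;
- $K_c$ goes into cell $(c^*,J)$ of $S$;
- the complementary segment just above $K_c$ goes into bin $c^*+1$ of $S$.

This respects the order of $P'$, because $c\mapsto c^*$ is strictly increasing.

**Step 3.** For every $c$ and $0\le\delta\le J-1$, insert *ballast* entries immediately below the entry $h_{c,J-\delta}$ of $S$, until cell $(c,J-\delta)$ of $S$ contains exactly $b_c(\delta)$ entries. This is possible because $|K_c|\le3|I_c|$.

There are at most $L$ detector and ballast entries. Increase $b_s(0)$, which affects no weight, until there are exactly $L$. These entries, in decreasing order, form $M$.

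No cut in Step 2 falls inside a cell or bin of $P$. The construction therefore has the following properties.

- **(P1)** No bin of $P$ contains an entry of $\sigma$. Cell $(c,i)$ of $P$ contains one entry if $i\in D_c$, and none otherwise.
- **(P2)** If $i\in I_c$, cell $(c,i)$ of $P$ lies inside cell $(c^*,J)$ of $S$. Every other cell of $P$, and every bin of $P$, lies inside a bin of $S$.
- **(P3)** Every entry outside $S$ lies in a bin of $S$ or in a cell $(c,J-\delta)$ of $S$ with $0\le\delta\le J-1$. That cell contains exactly $b_c(\delta)$ entries.

Also $\sigma_1=1$, $\sigma_2=2$ and $\sigma_m=m$.

*Example.* Take $J=r=1$, $I_1=D_1=\{1\}$, $1^*=1$, $b_1(0)=3$ and $q=5$. Then
$$\begin{aligned}P&=1,2,14,13,15,\ \ 6,8,16,12,17,\\ M&=29,28,\dots,21,7,\\ S&=3,4,18,11,19,\ \ 5,9,20,10,30.\end{aligned}$$
The word consisting of $k$ overlaps of length $10$ has cluster number $4\cdot7\cdots(3k+1)$.

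### 3.3 Proof of Proposition 3

**The overlaps.** The listed numbers are overlaps, since $P$ and $S$ are frames and $\sigma$ begins and ends with an ascent.

Conversely, let $\ell\ge3$ be an overlap and put $p=m-\ell+1\ge2$. The up-down word read from position $p$ must begin with $\mathsf{UU}$, and with $\mathsf{UUD}$ if $\ell\ge4$.

- If $p=2$, the word begins with $\mathsf{UD}$, a contradiction.
- If $3\le p\le L$, the ascent $\sigma_{L-1}<\sigma_L$ forces $\sigma_{L+p-2}<\sigma_{L+p-1}$. This is an ascent inside $M$, a contradiction.
- If $L<p\le2L$, then $p=2L$ because $M$ is decreasing. The second and third letters of the word are then $\mathsf{UU}$, a contradiction.

Hence $p$ lies in $S$. There $\mathsf{UU}$ occurs only at the start of a block, so $\ell\in\{q,2q,\dots,(J+1)q\}$.

**The cluster numbers.** Let $v$ be a word of overlaps. Let $x$ be the state reached by reading the part of $v$ after its last break, or all of $v$ if it has no break. We prove the product formula by induction on $|v|$, together with the following invariant.

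> In every permutation counted by $\operatorname{cl}(v)$, each entry outside the final frame $S$ lies in a bin of $S$ or in a cell $(c,J-\delta)$ of $S$ with $0\le\delta\le J-1$. That cell contains exactly $x_c(\delta)$ entries.

For the empty word this is (P3).

Fix a permutation counted by $\operatorname{cl}(v)$ and append one window. Call an entry *old*, *shared* or *new* according as it belongs only to the fixed permutation, to both, or only to the appended window. An extension is obtained by shuffling the chain of old entries with the chain of new entries, independently in each gap determined by the shared values.

Suppose the new overlap is $(j+1)q$, with $0\le j\le J$. Blocks $J-j,\dots,J$ of the previous $S$ become blocks $0,\dots,j$ of the new $P$. For $\delta\le j$, cell $(c,J-\delta)$ of the previous $S$ becomes cell $(c,j-\delta)$ of the new $P$.

Every old entry outside these cells lies in a bin of the previous $S$, belongs to one of its unshared blocks, or lies in a cell of such a block. By (5), it lies between $a_{c,J-j}$ and $g_{c,J-j}$ for some $c\ge2$, or below $g_{1,J-j}$. In other words, it lies in a bin of the new $P$.

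Thus every old entry lies in a cell or bin of the new $P$ whose endpoints are shared. For $i\ge1$, cell $(c,i)$ contains exactly $x_c(j-i)$ old entries. By (P1), the only new entries that can share a gap with old entries are the detectors. The detector in cell $(c,i)$ has $1+x_c(j-i)$ possible places, so the number of extensions is (3).

By (P2) and (P3), every extension satisfies the invariant with the state $x'$ of (4). For $j=0$, these formulas give exactly one extension and $x'=b$, as required for a break.

Finally, suppose the new overlap is $1$ or $2$. By the invariant, the last entry of the fixed permutation is its maximum. Since $\sigma_1=1$ and $\sigma_2=2$, all new entries lie above that entry, so there is exactly one extension. All old entries lie in bin $1$ or cell $(1,0)$ of the new $P$. By (P2) they lie in bins of the new $S$, and the state is again $b$. ∎

### 3.4 Two tools

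For the pattern of Proposition 3, put
$$y_j=tz^{(3J+2-j)q},\qquad y_*=t(z^{m-1}+z^{m-2}+z^{m-q}),\qquad G=\sum_{v\in[1,J]^*}\operatorname{wt}(v)\,y^v,$$
where $y^v=\prod_i y_{v_i}$. The proposition says that
$$C_\sigma=\frac{G}{1-y_*G},\qquad\text{that is,}\qquad\frac1{C_\sigma}=\frac1G-y_*.\tag{6}$$

Write $\mu(w,v)$ for the length of the longest common suffix of two words. Write $[\,\cdot\,]$ for the indicator of a statement.

**Lemma 4.** For every nonempty word $w$ and integer $e\ge0$, there is a register system $\mathcal D(w,e)$ with $|w|$ columns in which the $n$th letter of any word $v$ has weight
$$1+3\mu+e\,[\mu=|w|],\qquad\text{where }\mu=\mu(w,v_1\cdots v_n).$$

*Proof.* Let $p=|w|$. Set $b_1(0)=3+e$ and $b_c(0)=3$ for $2\le c\le p$. For $c<p$, set $I_c=\{w_c\}$ and $c^*=c+1$. Set $D_p=\{w_p\}$. All other data are zero or empty.

The letter $j$ then has weight $1+[j=w_p]\,x_p(0)$, and it updates the state by
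$$x'_{c+1}(0)=3+[j=w_c]\,x_c(0).$$
Unwinding this recursion, the weight of the $n$th letter is $1+\sum_{c=p-\mu+1}^{p}b_c(0)$. ∎

## 4. Proof of Theorem 2

Take $J=4$, so that $m=15q$ and
$$(y_1,y_2,y_3,y_4)=(tz^{13q},\,tz^{12q},\,tz^{11q},\,tz^{10q}).$$
For $0\le s\le d$, define the word
$$w_s=3\;1^{12(d-s)}\;2^{13s}\;4,$$
where exponents denote repetition. Then
$$y^{w_s}=t^{12d+2+s}\,z^{(156d+21)q}.\tag{7}$$
So the corresponding clusters have the same length but different numbers of windows.

For a vector $e=(e_0,\dots,e_d)$ of nonnegative integers, place the systems $\mathcal D(w_s,e_s)$ side by side. Let $G_e$ and $C_e$ be the resulting series. We use one admissible $q$ for all of the finitely many vectors considered below.

Each $w_s$ contains the letter $4$ only at its end. Hence the letters $1,2,3$ always have weight $1$. The weight $f_e(v)$ of a letter $4$ depends only on the maximal $4$-free word $v$ immediately before it. Cutting words after each $4$ gives
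$$G_e=\frac{B}{1-\Phi_e},\qquad B=\frac1{1-y_1-y_2-y_3},\qquad\Phi_e=\sum_{v\in\{1,2,3\}^*}f_e(v)\,y^vy_4.$$

Each $w_s$ contains the letter $3$ only at its start, so none of these words is a suffix of another. By Lemma 4, $f_e(v)=f_0(v)$ unless $v4$ ends with some $w_s$, which is then unique. In that case
$$f_e(v)-f_0(v)=e_s\kappa_s,\qquad\kappa_s=\prod_{s'\ne s}\big(1+3\mu(w_{s'},w_s)\big).$$
Therefore $\Phi_e-\Phi_0=B\sum_se_s\kappa_sy^{w_s}$. By (6) and (7),
$$\frac1{C_e}=\frac1{C_0}-t^{12d+2}z^{(156d+21)q}\sum_{s=0}^de_s\kappa_st^s.\tag{8}$$

Write $Q(1+t)=\sum_sQ_st^s$ and put $\kappa=\prod_s\kappa_s$. For $1\le i\le k$, let $\sigma^{(i)}$ be the pattern given by
$$e_s=\frac{\kappa}{\kappa_s}\big(k|Q_s|+iQ_s\big)\ge0.$$
Then (8) yields
$$tz^m\big(C_{\sigma^{(i)}}-C_{\sigma^{(j)}}\big)=(i-j)\,\kappa\,t^{12d+3}Q(1+t)\,z^{n_0}\,C_{\sigma^{(i)}}C_{\sigma^{(j)}},$$
where $n_0=(156d+36)q$.

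By (2), every difference $A_n^{\sigma^{(i)}}-A_n^{\sigma^{(j)}}$ is divisible by $(u-1)^{12d+3}Q(u)$. All the series $C$ and $F$ have constant term $1$ in $z$. Hence the difference at $n=n_0$ is exactly $(i-j)\kappa(u-1)^{12d+3}Q(u)$. This proves the general statement.

For the explicit pair take $d=1$, so that $w_0=3\,1^{12}\,4$, $w_1=3\,2^{13}\,4$ and $\kappa_0=\kappa_1=4$. Let $\sigma$ correspond to $e=(1,1)$ and $\tau$ to $e=(0,0)$. There are $29$ columns, and $q=89$ is admissible. Thus $m=1335$ and $n_0=17088$, and (8) gives
$$tz^m(C_\sigma-C_\tau)=4t^{15}(1+t)\,z^{17088}\,C_\sigma C_\tau.$$
This vanishes at $t=-1$, so $\sigma$ and $\tau$ are c-Wilf equivalent by (2). The coefficient of $z^{17088}$ in (2) gives the stated difference. ∎

## 5. Proof of Theorem 1

A *two-counter machine* is a finite directed graph with a start vertex and a halt vertex. The halt vertex has no outgoing edge. Every other vertex has either one outgoing edge labelled $\mathrm{inc}_i$, or two labelled $\mathrm{dec}_i$ and $\mathrm{zero}_i$, for some $i\in\{1,2\}$.

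The operation $\mathrm{inc}_i$ adds one to counter $i$. The operation $\mathrm{dec}_i$ subtracts one and requires the counter to be positive. The operation $\mathrm{zero}_i$ requires the counter to be zero. It is undecidable whether such a machine, started with counters $(0,0)$, reaches the halt vertex [M].

By appending two loops, we may assume that $\mathcal M$ empties both counters before halting. Call a sequence of operations *valid* if it can be executed from $(0,0)$ and ends at $(0,0)$. Then $\mathcal M$ has exactly one valid path from start to halt if it halts, and none otherwise.

Register systems have positive weights and no zero tests. We obtain signs by subtracting the series of two patterns. We obtain zero tests from resets, by a change of basis.

### 5.1 The counters

Take $J=13$. The *counter system* has four columns. Each is its own target and has $b(0)=36$. The remaining data are as follows.

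| column | $I$ | $D$ | nonzero $b(\delta)$ with $\delta\ge1$ |
|---|---|---|---|
| $1^+$ | $[2,13]$ | $\{11\}$ | $b(3)=b(5)=1$ |
| $1^-$ | $[2,13]$ | $\{12\}$ | $b(4)=2$ |
| $2^+$ | $[1,12]$ | $\{9\}$ | $b(6)=b(8)=1$ |
| $2^-$ | $[1,12]$ | $\{10\}$ | $b(7)=2$ |

Only the coordinates with $\delta=0$ vary. We therefore write a state as $x=(x_1^+,x_1^-,x_2^+,x_2^-)\in\mathbb N^4$. The initial state is $x^0=(36,36,36,36)$. By (4), the letter $j$ acts by
$$x_1^\pm\mapsto\begin{cases}36,&j=1,\\ 36+x_1^\pm+\sum_{\delta=1}^{j-2}b_{1^\pm}(\delta),&j\ge2,\end{cases}$$
$$x_2^\pm\mapsto\begin{cases}36+x_2^\pm+\sum_{\delta=1}^{j-1}b_{2^\pm}(\delta),&j\le12,\\ 38,&j=13.\end{cases}$$

Put $V_i=x_i^+-x_i^-$. These formulas and (3) give the following table.

| letter | effect on $(V_1,V_2)$ | weight |
|---|---|---|
| $1$ | $V_1\mapsto0$ | $1$ |
| $2,3,4$ | none | $1$ |
| $5,\ 6$ | $V_1\mapsto V_1+1,\ \ V_1\mapsto V_1-1$ | $1$ |
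| $7,\ 8$ | $V_2\mapsto V_2+1,\ \ V_2\mapsto V_2-1$ | $1$ |
| $9,\ 10$ | none | $1+x_2^+,\ \ 1+x_2^-$ |
| $11,\ 12$ | none | $1+x_1^+,\ \ 1+x_1^-$ |
| $13$ | $V_2\mapsto0$ | $1$ |

For $f:\mathbb N^4\to\mathbb Q$, let $(T_jf)(x)$ be the weight of $j$ in state $x$ times the value of $f$ at the next state. Put $T_v=T_{v_1}\cdots T_{v_k}$. The weight of $v$ in the counter system is then $(T_v\mathbf 1)(x^0)$, where $\mathbf 1$ is the constant function.

We record two facts.

- The operators $T_2,T_3,T_4$ coincide. Call this operator $T$. It adds $36$ to each coordinate of the argument, and so it fixes every element of $\mathbb Q[V_1,V_2]$.
- The function $T_1T_{13}f$ is constant, with value $f(74,74,38,38)$. On $\mathbb Q[V_1,V_2]$, the operator $T_1T_{13}$ is thus evaluation at $V_1=V_2=0$.

Assign to each machine operation a signed sum of products of two operators:
$$\begin{aligned}\mathrm{inc}_1&=T_5T_2-T_2T_2,&\quad\mathrm{dec}_1&=T_{11}T_6-T_{12}T_6,&\quad\mathrm{zero}_1&=T_1T_2,\\ \mathrm{inc}_2&=T_7T_2-T_2T_2,&\mathrm{dec}_2&=T_9T_8-T_{10}T_8,&\mathrm{zero}_2&=T_{13}T_2.\end{aligned}\tag{9}$$

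**Lemma 5.** These operators preserve $\mathbb Q[V_1,V_2]$. For a sequence of operations $o_1,\dots,o_p$, the value of $o_1\cdots o_p\mathbf 1$ at $V_1=V_2=0$ is a positive integer if the sequence is valid, and is zero otherwise.

*Proof.* Suppressing the other variable, the table gives
$$\mathrm{inc}_if=f(V_i+1)-f(V_i),\qquad\mathrm{dec}_if=V_i\,f(V_i-1),\qquad\mathrm{zero}_if=f(0).$$
These operators send $\binom{V_i}{n}$ to $\binom{V_i}{n-1}$, $(n+1)\binom{V_i}{n+1}$ and $[n=0]$, respectively.

For $k=(k_1,k_2)\in\mathbb N^2$, let $\phi_k(f)$ be the coefficient of $\binom{V_1}{k_1}\binom{V_2}{k_2}$ when $f$ is expanded in the basis of such products. With $\epsilon_i$ the $i$th unit vector,
$$\phi_k\circ\mathrm{inc}_i=\phi_{k+\epsilon_i},\qquad\phi_k\circ\mathrm{dec}_i=k_i\,\phi_{k-\epsilon_i},\qquad\phi_k\circ\mathrm{zero}_i=[k_i=0]\,\phi_k.$$
The middle expression is zero when $k_i=0$.

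So the index $k$ behaves like the pair of counters. A legal operation contributes a positive integer factor, and an illegal one contributes zero. Finally, $\phi_{(0,0)}$ is evaluation at the origin, and $\phi_k(\mathbf 1)=[k=(0,0)]$. ∎

### 5.2 The two patterns

Form a signed graph $\Gamma$ from $\mathcal M$. Replace each edge by one edge for each term $\pm T_jT_{j'}$ of its operator in (9). Give the new edge that sign and the label $(j,j')$. Add two vertices $\mathsf{in}$ and $\mathsf{out}$, and positive edges $\mathsf{in}\to\text{start}$ and $\text{halt}\to\mathsf{out}$, both labelled $(1,13)$.

Next form two unsigned graphs $\Gamma^+$ and $\Gamma^-$ on the same vertex set. The vertices are $\mathsf{in}$, $\mathsf{out}$ and the pairs $(s,\pm)$, where $s$ is a vertex of $\mathcal M$. The edges inherit their labels from $\Gamma$ and are as follows.

- An edge $s\to s'$ of sign $\eta$ between vertices of $\mathcal M$ gives edges $(s,\alpha)\to(s',\alpha\eta)$ for both signs $\alpha$, in both graphs.
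- Both graphs have the edge $(\text{halt},+)\to\mathsf{out}$.
- The graph $\Gamma^\pm$ has the edge $\mathsf{in}\to(\text{start},\pm)$.

Number the vertices $1,\dots,\nu$. The *code* of vertex $i$ and the *body* of an edge labelled $(j,j')$ are the words
$$4\;2^{i-1}\,3\;2^{\nu-i}\qquad\text{and}\qquad j\;j'\;2^{j+j'}\,3^{26-j-j'},$$
respectively. All codes have the same multiset of letters. All bodies have length $28$ and letter sum $78$, and none contains a $4$.

The word of a path is obtained by alternating the codes of its vertices with the bodies of its edges. Paths may repeat vertices and edges. Let $\mathcal W^\pm$ be the set of words of single edges of $\Gamma^\pm$. These words all have length $L_0=2\nu+30$. Distinct edges have distinct words, because edges leaving the same vertex have distinct labels.

Define a register system $\mathcal S^\pm$ by placing side by side the counter system and, for **every** $w\in[1,13]^{L_0}$, the system
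$$\mathcal D\big(w,\ (1+3L_0)[w\in\mathcal W^\pm]\big).$$
Let $\sigma$ and $\tau$ be the patterns that Proposition 3 assigns to $\mathcal S^+$ and $\mathcal S^-$. We use a common $q$, to be fixed in §5.4.

### 5.3 The difference of their cluster series

The product
$$\lambda_n=\prod_{w\in[1,13]^{L_0}}\big(1+3\mu(w,v_1\cdots v_n)\big)$$
does not depend on $v$. Indeed, the number of $w$ with $\mu(w,v_1\cdots v_n)\ge i$ is $13^{L_0-i}$ for $i\le\min(n,L_0)$, and zero for larger $i$. Put $\lambda=\lambda_{L_0}$. Then $\lambda_n\le\lambda$, with equality for $n\ge L_0$.

Let $N^\pm(v)$ be the number of occurrences of words of $\mathcal W^\pm$ as consecutive subwords of $v$. By Lemma 4, the weight of $v$ in $\mathcal S^\pm$ is
$$\lambda_1\cdots\lambda_{|v|}\;2^{N^\pm(v)}\,(T_v\mathbf 1)(x^0).$$

Work with formal series in $t,z$ whose coefficients are operators. Put
$$Y_j=\lambda y_jT_j,\qquad Y_v=Y_{v_1}\cdots Y_{v_k},\qquad Z^\pm=\sum_v2^{N^\pm(v)}Y_v.$$
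Words shorter than $L_0$ have $N^+=N^-=0$. Hence the series $G^\pm$ of the systems $\mathcal S^\pm$ satisfy
$$G^+-G^-=\Lambda\,\big((Z^+-Z^-)\mathbf 1\big)(x^0),\qquad\Lambda=\frac{\lambda_1\cdots\lambda_{L_0}}{\lambda^{L_0}}>0.\tag{10}$$

We now apply the Goulden–Jackson argument to words. The number $2^{N^\pm(v)}$ counts the ways to mark some of the occurrences of edge words in $v$. An edge word contains the letter $4$ only at the starts of its two codes. So two distinct occurrences can overlap only by sharing exactly one code, at the end of the first and the beginning of the second.

A maximal chain of overlapping marked occurrences is therefore the word of a path. Each marked word factors uniquely into such chains and uncovered letters. This gives
$$Z^\pm=\Big(1-\sum_jY_j-\Psi^\pm\Big)^{-1},\qquad\Psi^\pm=\sum_\gamma Y_{\operatorname{word}(\gamma)},\tag{11}$$
where $\gamma$ ranges over paths in $\Gamma^\pm$ with at least one edge.

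Let $x^*$ be obtained from $(74,74,38,38)$ by adding $36(\nu+27)$ to each coordinate. Define $\Pi f=f(x^*)\mathbf 1$.

**Lemma 6.** We have $\Psi^+-\Psi^-=H\,\Pi$. Here $H=0$ if $\mathcal M$ does not halt, and $H$ is a positive multiple of a monomial in $t,z$ if it halts.

*Proof.* There are monomials $\theta,\theta'$ with positive coefficients such that every code has operator $\theta T^{\nu+1}$, and the body of an edge labelled $(j,j')$ has operator $\theta'T_jT_{j'}T^{26}$. This holds because $y^v$ depends only on the length and the letter sum of $v$. Thus $Y_{\operatorname{word}(\gamma)}$ depends only on the sequence of labels of $\gamma$.

There are three kinds of paths.

- Paths that do not start at $\mathsf{in}$ are the same in $\Gamma^+$ and $\Gamma^-$. They cancel.
- Paths that start at $\mathsf{in}$ and do not end at $\mathsf{out}$ are, in either graph, in label-preserving bijection with the paths of this kind in $\Gamma$. They also cancel.
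- A path from $\mathsf{in}$ to $\mathsf{out}$ in $\Gamma$ lifts to $\Gamma^+$ exactly when the product of its signs is positive, and to $\Gamma^-$ exactly when it is negative. The lift is unique.

So $\Psi^+-\Psi^-$ is the signed sum over paths from $\mathsf{in}$ to $\mathsf{out}$ in $\Gamma$. Group these by the underlying path of $\mathcal M$, and put $\widetilde T=T^{\nu+27}$. A path from start to halt with operations $o_1,\dots,o_p$ contributes
$$\theta^{p+3}\theta'^{\,p+2}\;T^{\nu+1}\,(T_1T_{13}\widetilde T)\,(o_1\widetilde T)\cdots(o_p\widetilde T)\,(T_1T_{13}\widetilde T).$$

The last factor is $\Pi$, whose image consists of constants. Since $T$ fixes $\mathbb Q[V_1,V_2]$, the contribution equals
$$\theta^{p+3}\theta'^{\,p+2}\;(o_1\cdots o_p\mathbf 1)\big|_{V_1=V_2=0}\;\Pi.$$
The claim follows from Lemma 5. ∎

By (11), $Z^+-Z^-=Z^+(\Psi^+-\Psi^-)Z^-$. Lemma 6 and (10) therefore give
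$$G^+-G^-=\Lambda H\,UU',\qquad U=(Z^+\mathbf 1)(x^0),\quad U'=(Z^-\mathbf 1)(x^*).$$
Using (6), we conclude that
$$C_\sigma-C_\tau=\Lambda H\,W,\qquad W=UU'(1+y_*C_\sigma)(1+y_*C_\tau).\tag{12}$$

If $\mathcal M$ does not halt, then $H=0$, and (2) gives $F_\sigma=F_\tau$. This proves (a) for every admissible $q$.

### 5.4 The growth rates

Call a series $1+\sum_{k\ge1}\sum_nw_{k,n}t^kz^n$ *$a$-bounded* if
$$w_{k,n}\ge0,\qquad w_{k,n}=0\ \text{ for }n<kq,\qquad\sum_nw_{k,n}\le a^kk!.$$
The product of an $a$-bounded series and an $a'$-bounded series is $(a+a')$-bounded.

Let $X\ge74$ be the largest coordinate of $x^*$. A letter increases the largest coordinate of a state of the counter system by at most $38$. Starting from $x^0$ or $x^*$, the $n$th letter therefore has weight at most $(X+1)n$ in the counter system. The remaining factors contribute at most $2\lambda$ per letter. Each pattern has $16$ overlaps, and each overlap contributes a power of $z$ with exponent at least $q$.

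It follows that $U$, $U'$, $C_\sigma$, $C_\tau$, $1+y_*C_\sigma$ and $1+y_*C_\tau$ are all $a$-bounded, where
$$a=32\lambda(X+1).$$
Hence $W$ is $4a$-bounded. The number $a$ is computable from $\mathcal M$ and does not depend on $q$. We now fix $q$ to be the least value that is admissible for both systems and satisfies
$$4a\cdot\frac{2^q}{q!}\le\frac13.$$
This completes the description of the algorithm.

For $k\ge1$, $n\ge kq$ and $|z|\le2$, the inequality $(kq)!\ge k!\,(q!)^k$ gives
$$\frac{|z|^n}{n!}\le\frac{2^{kq}}{(kq)!}\le\frac1{k!}\left(\frac{2^q}{q!}\right)^k.$$
Also $n_0!/(n_0+n)!\le1/n!$ for every $n_0\ge0$. So every $4a$-bounded series satisfies
$$\sum_{k\ge1}\sum_nw_{k,n}\,\frac{n_0!\,|z|^n}{(n_0+n)!}\le\sum_{k\ge1}3^{-k}=\frac12\qquad(|z|\le2).\tag{13}$$

Applied to $C_\sigma$ and $C_\tau$, this shows that
$$\omega_\sigma(z)=1-z-R_\sigma(-1,z),\qquad\omega_\tau(z)=1-z-R_\tau(-1,z)$$
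are holomorphic in $|z|<2$.

Suppose that $\mathcal M$ halts. By (12) and Lemma 6, $R_\sigma-R_\tau=\mathcal B(\xi t^{k_0}z^{n_0}W)$ for some $\xi>0$ and integers $k_0,n_0\ge0$. Applying (13) to $W$ gives
$$|\omega_\sigma(z)-\omega_\tau(z)|\ge\frac{\xi z^{n_0}}{2\,n_0!}>0\qquad(0<z<2).\tag{14}$$

Both patterns begin with two ascents, so every alternating permutation avoids them. By André's classical theorem (see [SSV, §1]), the number of alternating permutations of length $n$ is asymptotic to $2(2/\pi)^{n+1}n!$. Hence the radius of convergence $1/\rho_\sigma$ of $F_\sigma(0,z)$ lies in $[1,\pi/2]$.

By Pringsheim's theorem, $1/\rho_\sigma$ is a singular point of $F_\sigma(0,z)$, which equals $1/\omega_\sigma(z)$ by (1). Since $\pi/2<2$, we get $\omega_\sigma(1/\rho_\sigma)=0$. In the same way, $\omega_\tau(1/\rho_\tau)=0$.

By (14), the functions $\omega_\sigma$ and $\omega_\tau$ have no common zero in $(0,2)$. Therefore $\rho_\sigma\ne\rho_\tau$, which proves (b).

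Strong c-Wilf equivalence implies c-Wilf equivalence, which implies equality of growth rates. For the pair $\sigma,\tau$, each of these three relations thus holds exactly when $\mathcal M$ does not halt. Hence all three are undecidable. ∎
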